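\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{them}{Theorem}[section]
\newtheorem{lem}[them]{Lemma}
\newtheorem{pro}[them]{Proposition}
\newtheorem{cor}[them]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[them]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\oP}{o_{\Pp}}

\begin{document}

\title{The logarithmic law of random determinant under a second moment condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_n=(a_{ij})_{n,n}$ have independent real entries with mean zero, variance one and uniformly integrable squares. We prove that, up to a deterministic shift, the law of $\log\det A_n^2$ is asymptotic in Kolmogorov distance to that of
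\[
\sum_{i,j}\log\Bigl(1+\frac{a_{ij}^2}{n}\Bigr)+\sqrt{2\log n}\,Z,
\]
where $Z$ is an independent standard normal variable. This gives necessary and sufficient conditions for Girko's logarithmic law and for asymptotic normality under an arbitrary normalization. For i.i.d. copies of a fixed variable $a$, Girko's law holds if and only if $\E a^4\one_{\{|a|\le t\}}=o(\sqrt{\log t})$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $A_n=(a_{ij})_{n,n}$ be a matrix of independent real random variables, whose laws may depend on $i$, $j$ and $n$. We determine the fluctuations of $\log|\det A_n|$ when
\begin{equation}\label{UI}
\E a_{ij}=0,\qquad \E a_{ij}^2=1,\qquad
\omega(t):=\sup_n\max_{i,j}\E a_{ij}^2\one_{\{|a_{ij}|>t\}}\longrightarrow0\quad(t\to\infty).
\end{equation}
The last condition is automatic for copies of one fixed variable. For triangular arrays it cannot simply be dropped: if $a_{ij}=\pm n^2$ with probability $n^{-4}/2$ each, and $a_{ij}=0$ otherwise, then $A_n=0$ with probability tending to one.

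For Gaussian entries, $\det A_n^2$ is a product of independent $\chi^2$ variables (see Goodman \cite{Go} and Rouault \cite{Ro}), and therefore
\begin{equation}\label{loglaw}
\frac{\log\det A_n^2-\log(n-1)!}{\sqrt{2\log n}}\stackrel{d}{\longrightarrow}N(0,1).
\end{equation}
Girko \cite{Gi} stated this ``logarithmic law'' under a moment condition of order $4+\delta$ and introduced the method of perpendiculars for its proof. Nguyen and Vu \cite{NV} gave a complete proof for subexponential tails, and Bao, Pan and Zhou \cite{BPZ} for bounded fourth moments.

The closest work to ours is the recent paper of Liu, Shao, Shi and Xu \cite{LSSX}. They proved \eqref{loglaw} when the variables $a_{ij}^4/\sqrt{\log(e+|a_{ij}|)}$ are uniformly integrable, and showed that boundedness in $L^1$ is not enough. For entries with bounded densities, they also proved a central limit theorem, normalized by the true mean and variance, when $\E a_{ij}^4/\log^{\beta}(e+|a_{ij}|)$ is bounded for some $\beta$. All these hypotheses lie within a power of a logarithm of the fourth moment. Heavier tails have been treated for related quantities. Heiny and Parolya \cite{HP} and Li, Liu, Xie and Zhou \cite{LLXZ} studied determinants of sample correlation matrices down to tail index $3$. For tail index $\alpha\in(2,4)$, Benaych-Georges and Maltsev \cite{BM} and Malysheva \cite{Ma} obtained Gaussian fluctuations for traces of resolvents away from the spectrum.

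Our result needs nothing beyond \eqref{UI}. Write $d_K$ for the Kolmogorov distance and set
\begin{gather*}
L_n=\log\det A_n^2,\qquad \ell_{ij}=\log(1+a_{ij}^2/n),\qquad T_n=\sum_{i,j}\ell_{ij},\\
R_n=\frac1{n^2}\sum_{i,j}\E(a_{ij}^4\wedge na_{ij}^2),\qquad
R_n^*=\max_{i,j}\E(a_{ij}^4\wedge na_{ij}^2).
\end{gather*}

\begin{them}\label{main}
Assume \eqref{UI}, and let $Z$ be a standard normal variable independent of $A_n$. There are numbers $\gamma_n$, satisfying both $\gamma_n=o(R_n)$ and $\gamma_n=O((R_n^*)^2/n)$, such that
\[
d_K\Bigl(L_n-\log(n-1)!,\ \ T_n-n+\gamma_n+\sqrt{2\log n}\,Z\Bigr)\longrightarrow0 .
\]
If $\sup_n\max_{i,j}\E|a_{ij}|^3<\infty$, one may take $\gamma_n=0$.
\end{them}

Since $T_n$ is a sum of independent variables, every question about limit laws of $L_n$ becomes a classical one. The first consequence is the exact range of Girko's law.

\begin{cor}\label{cor1}
Under \eqref{UI}, the law \eqref{loglaw} holds if and only if $R_n=o(\sqrt{\log n})$. For i.i.d. copies of a fixed variable $a$, this is equivalent to $\E a^4\one_{\{|a|\le t\}}=o(\sqrt{\log t})$ as $t\to\infty$.
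\end{cor}

Even in the i.i.d. case this condition is strictly weaker than that of \cite{LSSX}, as the tail $\Pp\{|a|>t\}\sim t^{-4}/(\sqrt{\log t}\,\log\log t)$ shows. The second consequence concerns other normalizations.

\begin{cor}\label{cor2}
Assume \eqref{UI}, and put $\mu_n=\log(n-1)!-n+\E T_n$.
\begin{enumerate}
\item[(a)] Let $s_n>0$. There exist numbers $b_n$ with $(L_n-b_n)/s_n\stackrel{d}{\to}N(0,1)$ if and only if, for every $\epsilon>0$,
\[
\sum_{i,j}\Pp\{\ell_{ij}>\epsilon s_n\}\to0
\qquad\text{and}\qquad
\frac1{s_n^2}\Bigl(2\log n+\sum_{i,j}\E\ell_{ij}^2\one_{\{\ell_{ij}\le s_n\}}\Bigr)\to1 .
\]
\item[(b)] If $\sup_n\max_{i,j}\Pp\{|a_{ij}|>t\}\le t^{-4}\exp(o(\sqrt{\log t}))$, then
\[
\frac{L_n-\mu_n}{\sqrt{2\log n+\Var T_n}}\stackrel{d}{\longrightarrow}N(0,1).
\]
\item[(c)] For every $c>0$ there is a symmetric variable $a$ of variance one, with $\Pp\{|a|>t\}\le t^{-4}\exp(c\sqrt{\log t})$ for large $t$, such that for i.i.d. copies of $a$ no centring and scaling makes $L_n$ converge to $N(0,1)$.
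\item[(d)] Let the entries be i.i.d. copies of $a$, where $\Pp\{|a|>t\}$ is regularly varying of index $-\alpha$ and $2\le\alpha<4$. Then
\[
\frac{L_n-\mu_n-\gamma_n}{n\sqrt{C_\alpha\Pp\{|a|>\sqrt n\}}}\stackrel{d}{\longrightarrow}N(0,1),
\qquad C_\alpha=\int_0^\infty\frac{2\log(1+y)}{(1+y)\,y^{\alpha/2}}\,dy .
\]
For $\alpha>8/3$ the term $\gamma_n$ can be omitted.
\end{enumerate}
\end{cor}

\begin{rem}
Part (b) covers every moment condition in \cite{LSSX}, with an explicit centre and scale and without densities. By (c), its hypothesis is sharp among upper bounds on the tails. In particular, no moment of order less than four forces Gaussian fluctuations. We do not obtain rates of convergence, so the Berry--Esseen bounds of \cite{LSSX} are not superseded. We also do not compute $\gamma_n$ explicitly for the heaviest tails, such as $\alpha\le 8/3$ in (d).
\end{rem}

Section~\ref{sec2} introduces a weighted form of the method of perpendiculars and reduces Theorem~\ref{main} to five statements. Section~\ref{sec3} contains the estimates on projection matrices. The five statements are proved in Sections~\ref{sec4}--\ref{sec7}, and the corollaries in Section~\ref{sec8}. Auxiliary proofs are collected in two appendices.

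We always take $n$ large. Constants $C,c>0$ and $o(1)$ terms may depend on $\omega$, and on $\epsilon$ where it appears, but are uniform in all indices and deterministic matrices. A quantity is \emph{negligible} if it is $O(n^{-k})$ for every $k$. We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm, and $\preceq$ for the semidefinite order.

\section{A weighted method of perpendiculars}\label{sec2}

Put $y_{ij}=a_{ij}^2/n$ and
\[
w_{ij}=\E(y_{ij}^2\wedge1),\qquad r_{ij}=\E(y_{ij}^2\wedge y_{ij}),\qquad
\bar w_i=\sum_jw_{ij},\qquad \bar r_i=\sum_jr_{ij}.
\]
Thus $R_n=\sum_i\bar r_i$. We also set
\[
W_n=\sum_i\bar w_i,\qquad \tau_n=\sqrt{\log n+W_n},\qquad \delta=2R_n^*/n .
\]
By \eqref{UI}, $\delta\to0$ and $1/(2n)\le\bar w_i\le\bar r_i\le\delta$. The number $\tau_n$ is the precision at which we have to work, because of part (a) of the following proposition. Part (b) is the smoothing device of \cite{NV}. Both parts are proved in Appendix~\ref{appB}.

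\begin{pro}\label{red}
Let $G_n=T_n+\sqrt{2\log n}\,Z$.
\begin{enumerate}
\item[(a)] For $h\ge0$ we have $\sup_x\Pp\{x\le G_n\le x+h\}\le C(h+1)/\tau_n$. Hence the relation $d_K(X_n,G_n)\to0$ is preserved when $X_n$ is changed by $\oP(\tau_n)$.
\item[(b)] It suffices to prove Theorem~\ref{main} when $a_{ij}=(1-\zeta^2)^{1/2}a'_{ij}+\zeta g_{ij}$, where $\zeta=n^{-10}$, the $a'_{ij}$ satisfy \eqref{UI}, the $g_{ij}$ are standard normal, and all these variables are independent.
\end{enumerate}
\end{pro}

We assume the form in (b) until the end of Section~\ref{sec7}. In particular, all submatrices have full rank almost surely. Let $\mathbf a_1,\dots,\mathbf a_n$ be the rows, viewed as column vectors and ordered so that $\bar w_1\le\dots\le\bar w_n$. Then
\begin{equation}\label{en}
\bar w_i\le e_n:=2W_n/n\qquad(i\le n/2).
\end{equation}
We expose the rows from last to first. Let $\F_m=\sigma(\mathbf a_{m+1},\dots,\mathbf a_n)$, and let $P_m$ be the projection onto the orthogonal complement of these rows. It has rank $m$, and Girko's method starts from $\det A_n^2=\prod_m\mathbf a_m^TP_m\mathbf a_m$.

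Define
\[
\tilde a_{ij}=a_{ij}\one_{\{y_{ij}\le1\}},\qquad \mu_{ij}=\E\tilde a_{ij},\qquad
\hat a_{ij}=\tilde a_{ij}-\mu_{ij},\qquad \sigma_{ij}^2=\E\hat a_{ij}^2,
\]
and put $\Sigma_i=\operatorname{diag}(\sigma_{i1}^2,\dots,\sigma_{in}^2)$ and $t_i=\tr\Sigma_i/n$. Since $\mu_{ij}=-\E a_{ij}\one_{\{y_{ij}>1\}}$,
\begin{equation}\label{trunc}
\mu_{ij}^2\le\Pp\{y_{ij}>1\}\le w_{ij},\qquad
\E\hat a_{ij}^4\le16n^2w_{ij},\qquad
0\le1-\sigma_{ij}^2\le2nr_{ij}\le\delta .
\end{equation}

Part of the variance of an entry may come from values too rare to appear in the matrix. The effective covariance of $\mathbf a_m$ is then $\Sigma_m$ rather than $I$, and the usual expansion contains the random terms $\log\tr(P_m\Sigma_m)$. We remove them by changing the decomposition. Let $z_1,\dots,z_n$ be independent centred Gaussian vectors with covariances $\Sigma_i$, independent of $A_n$, and set
\[
\D_m=\E\bigl[\det(z_1,\dots,z_m,\mathbf a_{m+1},\dots,\mathbf a_n)^2\,\big|\,\F_m\bigr].
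\]
Thus $\D_0=\det A_n^2$. Expected squared determinants of this kind are mixed discriminants; see Barvinok \cite{Ba} for other estimates in the well-conditioned case. For a projection $P$ of rank $m$ and a symmetric matrix $\Gamma$, write
\[
[\Gamma]_P=P\Gamma P-m^{-1}\tr(P\Gamma)P .
\]

\begin{lem}\label{mixed}
Let $v_{m+1},\dots,v_n\in\mathbb R^n$ be linearly independent, and let $P$ project onto their orthogonal complement. Let $z_1,\dots,z_{m-1}$ be independent centred Gaussian vectors with covariances $(1-\delta)I\preceq\Gamma_i\preceq I$, where $\delta\le1/16$. Then
\[
\E\det(z_1,\dots,z_{m-1},x,v_{m+1},\dots,v_n)^2=\kappa\,x^TKx\qquad(x\in\mathbb R^n),
\]
where $\kappa>0$, $K=PKP$ is symmetric, $\tr K=m$, and
\[
\|K-P\|\le16\delta,\qquad \|K-P\|_{\HS}\le\frac{16}{m}\sum_{i<m}\|[\Gamma_i]_P\|_{\HS}.
\]
\end{lem}

\begin{proof}
Identify the range of $P$ with $\mathbb R^m$. Let $C_i$ be the covariance of $Pz_i$, rescaled to have trace $m$, and let $C_m=I$. Then $\|C_i-I\|\le2\delta$ and $\|C_i-I\|_{\HS}\le2\|[\Gamma_i]_P\|_{\HS}$.

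For independent centred vectors $u_i\in\mathbb R^m$ with covariances $C_i$, put $d=\E\det(u_1,\dots,u_m)^2$. This is the value at $(C_1,\dots,C_m)$ of a symmetric multilinear form on symmetric matrices, which is nonnegative on positive semidefinite arguments. Let $c_i$ be the cofactor vector of $u_i$, and let $K_i=\E c_ic_i^T$. The required matrix is $K=mK_m/d$. Multiply the identity $\sum_ic_iu_i^T=\det(u_1,\dots,u_m)I$ by the determinant, which equals $c_i^Tu_i$ for each $i$, and take expectations. This gives
\begin{equation}\label{cof}
\sum_{i=1}^mK_iC_i=dI .
\end{equation}

For $i<m$, define a linear map $\mathcal L_i$ on symmetric matrices by requiring that $\tr(\mathcal L_i(H)H')$ be the value of the form when $C_i,C_m$ are replaced by $H,H'$. This map is self-adjoint and preserves the semidefinite order. Moreover, $\mathcal L_i(C_i)=K_m$ and $\mathcal L_i(I)=K_i$. Order preservation gives $\|K_i\|\le2\|K_m\|$ and $\|\mathcal L_i(H)\|\le\|K_i\|\|H\|$. All eigenvalues of $\mathcal L_i$ therefore have modulus at most $\|K_i\|$, and by self-adjointness $\|\mathcal L_i(H)\|_{\HS}\le\|K_i\|\|H\|_{\HS}$ as well.

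Now \eqref{cof} can be written as
\[
dI-mK_m=\sum_{i<m}\bigl(K_i(C_i-I)-\mathcal L_i(C_i-I)\bigr).
\]
So $\|I-K\|_*\le4\|K\|\,m^{-1}\sum_{i<m}\|C_i-I\|_*$, where $\|\cdot\|_*$ is either norm. The operator norm case gives $\|K\|\le2$, and both claims follow.
\end{proof}

Say that a symmetric matrix $Q$ is \emph{close to} a projection $P$ of rank $m$ if
\[
(1-20\delta)P\preceq mQ\preceq(1+20\delta)P .
\]
By Lemma~\ref{mixed}, applied to the rows $\mathbf a_{m+1},\dots,\mathbf a_n$,
\[
\frac{\D_{m-1}}{\D_m}=\mathbf a_m^TQ_m\mathbf a_m,\qquad Q_m=\frac{K_m}{\tr(K_m\Sigma_m)},
\]
where $K_m$ now denotes the matrix $K$ of the lemma. The matrix $Q_m$ is $\F_m$-measurable and close to $P_m$, and $\tr(Q_m\Sigma_m)=1$ exactly.

Let $T(x)=\sum_j\log(1+x_j^2/n)$, and choose
\[
m_0=\lceil\log^2n\rceil,\qquad m_1=\lfloor n\tau_n^{-3/2}\rfloor,\qquad m_2=\lfloor n\log^{-9}n\rfloor .
\]
Then $m_1\ge n^{1/4}$ and $m_1e_n\le2\tau_n^{1/2}$. We have
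\begin{equation}\label{dec}
L_n=T_n+F+\sum_{m\le m_1}\Lambda_m,
\end{equation}
where
\[
F=\log\D_{m_1}-\sum_{i>m_1}T(\mathbf a_i),\qquad
\Lambda_m=\log(\mathbf a_m^TQ_m\mathbf a_m)-T(\mathbf a_m).
\]
Put $c_n=\E F-\sum_{m\le m_1}(t_m+1/m)$. The proof consists of the following five statements.

\begin{enumerate}
\item[(i)] $\Var F=o(\tau_n^2)$.
\item[(ii)] There are $\F_{m-1}$-measurable variables $\xi_m$, with $\E(\xi_m|\F_m)=0$ and $\E(\xi_m^2|\F_m)\le C/m$, such that
\[
\sum_{m_0<m\le m_1}\Bigl(\Lambda_m+t_m+\frac1m-\xi_m\Bigr)=\oP(\tau_n).
\]
\item[(iii)] If $\tau_n<\log^4n$, then $T_n=T_n'+\oP(1)$ with $T_n'$ measurable with respect to $\F_{m_2}$, and $M_n=\sum_{m_0<m\le m_2}\xi_m$ satisfies
\[
\E\sup_x\bigl|\Pp\{M_n\le x\sqrt{2\log n}\,|\,\F_{m_2}\}-\Phi(x)\bigr|\longrightarrow0 .
\]
\item[(iv)] $\sum_{m\le m_0}(\Lambda_m+t_m+1/m)=\oP(\tau_n)$.
\item[(v)] $c_n=\log(n-1)!-n+\gamma_n+O(\log\tau_n)$, with $\gamma_n$ obeying the two bounds of Theorem~\ref{main}.
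\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{main}, given (i)--(v)]
By \eqref{dec}, (i), (ii) and (iv),
\[
L_n-c_n=T_n+\sum_{m_0<m\le m_1}\xi_m+\oP(\tau_n).
\]
Passing to subsequences, we distinguish two cases. If $\tau_n\ge\log^4n$, the martingale sum and $\sqrt{2\log n}\,Z$ are both $\oP(\tau_n)$, so $L_n-c_n=G_n+\oP(\tau_n)$. If $\tau_n<\log^4n$, then $m_2\le m_1$, and the terms with $m>m_2$ have total variance $O(\log\log n)$. Hence $L_n-c_n=T_n'+M_n+\oP(\tau_n)$, while (iii) gives $d_K(T_n'+M_n,\,T_n'+\sqrt{2\log n}\,Z)\to0$.

In both cases Proposition~\ref{red}(a) yields $d_K(L_n-c_n,G_n)\to0$. It also allows us to discard the term $O(\log\tau_n)$ in (v). Finally, $a^4\wedge na^2\le\sqrt n\,|a|^3$. So bounded third moments give $\gamma_n=O(1)$, which can be discarded too.
\end{proof}

\section{Estimates on the projection matrices}\label{sec3}

When $x$ denotes a single row, we drop the row index and write $y_j,w_j,r_j,\bar w,\bar r,\sigma_j,\Sigma,t$ and $\tilde x,\hat x,\mu$. Let $\phi(s)=s^2\wedge|s|$. The next lemma is proved in Appendix~\ref{appA}.

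\begin{lem}\label{quad}
Let $x$ be a vector whose coordinates are distinct entries of $A_n$, and let $0\preceq B\preceq I$ be deterministic.
\begin{enumerate}
\item[(a)] For fixed $\epsilon\in(0,1)$, $\Pp\{x^TBx\le(1-\epsilon)\tr B\}\le Ce^{-c\tr B}$. Moreover, $\E|x^TBx/\tr B-1|\to0$ as $\tr B\to\infty$.
\item[(b)] If $B$ is a projection of rank $m\ge1$ and $S=x^TBx/m$, then $\E|\log S|\le C\log n$. If $m\ge m_0$, then $\E S^{-1}\one_{\{S\le2/3\}}$ is negligible, and $\E S^{-1}+\E\log^2S\le C$.
\item[(c)] If $x$ is a row and $|c_j|\le2$ for all $j$, then $\E\phi\bigl(\sum_jc_j(y_j-\E y_j)\bigr)\le C\bar r$.
\end{enumerate}
\end{lem}

For a projection $P=(p_{jk})$ of rank $m$, put $Y_j=np_{jj}/m$. We call $P$ \emph{flat} if $\max_jY_j\le2$. The following lemma is the main technical tool. Its starting point, formula \eqref{SM} together with a regularization, comes from \cite{BPZ}. The recursion \eqref{rec} takes the place of a local law. For related bounds on intermediate singular values, see \cite{PF,We}.

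\begin{lem}\label{diag}
Let $P$ project onto the orthogonal complement of any fixed set of $p=n-m$ rows, where $m\ge m_0$.
\begin{enumerate}
\item[(a)] For fixed $\epsilon>0$, the probability that $\max_jY_j>1+\epsilon$ is negligible.
\item[(b)] The numbers $\theta_j=|\E Y_j-1|+\E(Y_j+Y_j^{-1}-2)$ satisfy
\[
\max_j\theta_j=o(1),\qquad \frac1n\sum_j\theta_j\le C\Bigl(\delta+\frac1m\Bigr).
\]
In particular $\max_j\E\log^2Y_j=o(1)$, since $\log^2s\le s+s^{-1}-2$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $j$. In the $p\times n$ matrix formed by the given rows, let $b$ be the $j$th column. Let $X$ be the remaining $p\times(n-1)$ matrix, with rows $x_i$. The Sherman--Morrison formula gives
\begin{equation}\label{SM}
1/p_{jj}=1+b^T(XX^T)^{-1}b .
\end{equation}

(a) Fix $\epsilon<1/10$. If $p\le\epsilon n$, then $Y_j\le n/m\le1/(1-\epsilon)$. Suppose that $p>\epsilon n$, and put
\[
\eta=\epsilon m^2/n,\qquad s=(1-5\epsilon)\eta p/m .
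\]
Then $\eta\le\epsilon m$ and $\epsilon^2m/2\le s\le\epsilon m$. For a set $J$ of rows of $X$, let $N_J=\tr\eta(X_JX_J^T+\eta I)^{-1}$, and define
\[
\pi_k=\max_{|J|=k}\Pp\{N_J\le s\}.
\]
Let $|J|=k$, $i\in J$ and $J_i=J\setminus\{i\}$. By the Schur complement formula, the diagonal entry of $(X_JX_J^T+\eta I)^{-1}$ indexed by $i$ is $1/\Delta_i$, where
\[
\Delta_i=\eta+x_i^T\,\eta(X_{J_i}^TX_{J_i}+\eta I)^{-1}x_i,\qquad
\E(\Delta_i\,|\,X_{J_i})=\eta+n-k+N_{J_i}.
\]
By interlacing, $N_{J_i}\le N_J$. By Cauchy--Schwarz, $N_J\ge\eta k^2/\sum_i\Delta_i$. Consequently,
\[
\one_{\{N_J\le s\}}\le\frac{s}{\eta k^2}\sum_{i\in J}\Delta_i\one_{\{N_{J_i}\le s\}},
\]
and taking expectations gives
\begin{equation}\label{rec}
\pi_k\le\frac{s(\eta+n-k+s)}{\eta k}\,\pi_{k-1}.
\end{equation}
For $p-\epsilon(m\wedge p)\le k\le p$, the factor in \eqref{rec} is at most
\[
\frac{(1-5\epsilon)(1+3\epsilon)}{1-\epsilon}\le1-\epsilon .
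\]
Hence $\pi_p\le(1-\epsilon)^{\epsilon(m\wedge p)}$, which is negligible.

Thus, outside a negligible event, $B=\eta(XX^T+\eta I)^{-1}$ has trace at least $s$. As $b$ is independent of $X$, Lemma~\ref{quad}(a) shows that, outside another negligible event,
\[
b^T(XX^T)^{-1}b\ge b^TBb/\eta\ge(1-\epsilon)s/\eta\ge(1-6\epsilon)p/m .
\]
By \eqref{SM}, $Y_j\le1/(1-6\epsilon)$. A union bound over $j$ proves (a).

(b) We use the negative second moment identity of Tao and Vu \cite{TV}: $\tr(XX^T)^{-1}=\sum_id_i^{-2}$, where $d_i$ is the distance from $x_i$ to the span of the other rows of $X$. With \eqref{SM}, it gives
\[
\E Y_j^{-1}=\frac mn+\frac1n\sum_i\E S_i^{-1},\qquad S_i=d_i^2/m .
\]
Here $S_i=\mathbf a_i^TP'\mathbf a_i/m$, where $P'$ projects onto the orthogonal complement of the other $p-1$ rows and the $j$th coordinate vector. This projection has rank $m$ and is independent of $\mathbf a_i$. It is dominated by the projection associated with the other $p-1$ rows, so by (a) it is flat outside a negligible event.

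Condition on a flat $P'$. The off-diagonal part of $S_i$ has variance at most $2/m$, and Lemma~\ref{quad}(c) applies to the diagonal part. So $\E\phi(S_i-1)\le C(\delta+1/m)$. Since $\E S_i=1$, and $(u-1)^2/u\le2\phi(u-1)$ for $u\ge1/2$, Lemma~\ref{quad}(b) gives
\[
\E S_i^{-1}-1=\E\frac{(S_i-1)^2}{S_i}\le C\Bigl(\delta+\frac1m\Bigr).
\]
When $P'$ is not flat, we use $\E S_i^{-1}\le C$.

It follows that $\E Y_j^{-1}\le1+\vartheta$ with $\vartheta=C(\delta+1/m)$, and by Jensen's inequality $\E Y_j\ge1-\vartheta$. Part (a) and the bound $Y_j\le n$ give $\E Y_j\le1+o(1)$, which proves the first claim. The second follows from $\sum_jY_j=n$.
\end{proof}

The next lemma says that a fixed matrix looks almost scalar on the range of $P_m$ when $m$ is small.

\begin{lem}\label{iso}
If $\Gamma$ is deterministic and symmetric, $\|\Gamma\|\le1$ and $m\ge m_0$, then
\[
\E\|[\Gamma]_{P_m}\|_{\HS}^2\le Cm^{3/2}n^{-1/2}.
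\]
\end{lem}

\begin{proof}
Put $\beta_m=\|[\Gamma]_{P_m}\|_{\HS}^2=\min_s\|P_m(\Gamma-sI)P_m\|_{\HS}^2$. Since $\beta_n\le n$, it suffices to prove
\begin{equation}\label{contr}
\E(\beta_{m-1}|\F_m)\le\Bigl(1-\frac{3}{2m}\Bigr)\beta_m\qquad(m>m_0).
\end{equation}
Condition on $\F_m$. Write $B=[\Gamma]_{P_m}$, $x=\mathbf a_m$, $u=P_mx/\|P_mx\|$ and $S=x^TP_mx/m$. As $P_{m-1}=P_m-uu^T$,
\[
\beta_{m-1}\le\|P_{m-1}BP_{m-1}\|_{\HS}^2=\beta_m-2\|Bu\|^2+(u^TBu)^2 .
\]
We may assume $B\ne0$ and rescale so that $\|B\|_{\HS}=1$. We must then show that $\E H\ge3/2$, where
\[
H=m\bigl(2\|Bu\|^2-(u^TBu)^2\bigr)=\frac{2\|Bx\|^2}{S}-\frac{(x^TBx)^2}{mS^2}\ge0 .
\]

Split $x=x'+x''$ by truncating each coordinate at a level $k$ and recentring. Then $\E\|Bx'\|^4\le Ck^4$ and $\E\|Bx''\|^2\le\omega(k)$. So the variables $\|Bx\|^2$, which have mean one, are uniformly integrable over all choices of $B$ and $x$.

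Next, $\tr B=0$, $\sum_jB_{jj}^2\le1$, and $\sum_j|B_{jj}|\le\sqrt m$ because $B$ has rank at most $m$. Treating separately the off-diagonal part and the truncated and untruncated diagonal parts, we get
\[
m^{-1/2}\E|x^TBx|\le m^{-1/2}(\sqrt2+k^2)+2\omega(k).
\]
Also $S\to1$ in probability by Lemma~\ref{quad}(a). Hence $H-2\|Bx\|^2\to0$ in probability, uniformly in $B$. As $H\ge0$, uniform integrability gives $\E H\ge2-o(1)$, and \eqref{contr} follows.
\end{proof}

\section{The negligible part (i)}\label{sec4}

Let $x$ be a row, and let $Q=(q_{jk})$ be deterministic and close to a projection $P$ of rank $m\ge m_0$. Write
\[
S=x^TQx=U+V,\qquad U=\sum_jq_{jj}x_j^2,\qquad \Lambda=\log S-T(x).
\]
Then $\E V^2\le2\|Q\|_{\HS}^2\le C/m$. Since $\log^2(1+y)\le y^2\wedge y$, Lemma~\ref{quad}(b) gives
\begin{equation}\label{crude}
\E\Lambda^2\le C .
\end{equation}
We use \eqref{crude}, without further comment, on the negligible events where a random projection fails to be flat. If $P$ is flat, then
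\begin{equation}\label{qb}
|q_{jk}|\le\frac3n,\qquad \sum_kq_{jk}^2\le\|Q\|\,q_{jj}\le\frac{6}{mn}.
\end{equation}
Fix a smooth function $f$ on $\mathbb R$ which equals $\log$ on $[1/2,\infty)$ and is constant on $(-\infty,0]$. Its first four derivatives are bounded. By Lemma~\ref{quad}(b), $\E(\log S-f(S))^2$ is negligible.

\begin{lem}\label{var}
If $P$ is flat, then $\Var\Lambda\le C/m+C\sum_jw_j(\log^2Y_j+o(1))$.
\end{lem}

\begin{proof}
Since $|f(S)-f(U)|\le C|V|$, it suffices to bound the variance of $f(U)-T(x)$. Let $U_j=U-q_{jj}x_j^2$. By the Efron--Stein inequality \cite[Theorem 3.1]{BLM}, this variance is at most $\sum_j\E I_j^2$, where
\[
I_j=f(U_j+q_{jj}x_j^2)-f(U_j)-\log(1+y_j).
\]
Apply Lemma~\ref{quad}(a) to the diagonal matrix with entries $mq_{kk}/2$, $k\ne j$. It shows that $\Pp\{U_j<1/2\}$ is negligible and that $\E|U_j-1|=o(1)$. We always have $|I_j|\le C\log(1+y_j)$, and $U_j$ is independent of $x_j$. So the event $\{U_j<1/2\}$ contributes a negligible amount.

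On its complement, put $\lambda=nq_{jj}/U_j\le6$. Then
\[
|I_j|=|\log(1+\lambda y_j)-\log(1+y_j)|\le6(y_j\wedge1)|\log\lambda| ,
\]
and $\log^2\lambda\le C(\log^2Y_j+\delta^2+|U_j-1|)$. Taking expectations finishes the proof.
\end{proof}

\begin{proof}[Proof of (i)]
By the monotonicity of mixed discriminants,
\[
(1-\delta)^{m_1}\le\D_{m_1}\Big/\Bigl(m_1!\prod_{m>m_1}\mathbf a_m^TP_m\mathbf a_m\Bigr)\le1,
\]
so $F$ is square integrable. Fix $i>m_1$ and condition on all other rows. By Lemma~\ref{mixed}, $F$ equals $\log(\mathbf a_i^TQ\mathbf a_i)-T(\mathbf a_i)$ plus a constant. Here $Q$ is close to the projection, of rank $m_1+1$, onto the orthogonal complement of the rows $\mathbf a_k$ with $k>m_1$, $k\ne i$. The Efron--Stein inequality over rows, with Lemmas~\ref{var} and \ref{diag}, now gives
\[
\Var F\le\sum_{i>m_1}\Bigl(\frac C{m_1}+o(1)\bar w_i\Bigr)\le C\tau_n^{3/2}+o(W_n)=o(\tau_n^2).\qedhere
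\]
\end{proof}

\section{The martingale part: (ii) and (iii)}\label{sec5}

We keep the notation of Section~\ref{sec4}.

\begin{lem}\label{expa}
Suppose that $P$ is flat and $\tr(Q\Sigma)=1$. Put $\nu=\tr(Q\Sigma Q\Sigma)$. Then
\[
\Lambda=-t-\nu+\xi+\xi'+\mathcal R,
\]
where $\xi$ and $\xi'$ are centred functions of $x$, and
\begin{gather*}
\E\xi^2=2\nu+O(1/n)\le C/m,\qquad \E\xi^4+\E\xi'^2\le C(m^{-2}+\bar w),\\
\E|\mathcal R|\le C\bigl(\bar w+\sqrt{\bar w/m}+m^{-3/2}\bigr)+\sqrt{\bar w\Var\Lambda}.
\end{gather*}
\end{lem}

\begin{proof}
Let $\xi=\sum_{j\ne k}q_{jk}\hat x_j\hat x_k$. The formula for $\E\xi^2$ follows from \eqref{qb}.

For the fourth moment, let $l_j=\sum_{k\ne j}q_{jk}\hat x'_k$, where $\hat x'$ is an independent copy of $\hat x$. The decoupling inequality \cite[Theorem 6.1.1]{Ve} gives $\E\xi^4\le4^4\E(\hat x^Tl)^4$. For vectors or scalars $v_k$, expanding the power gives
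\[
\E\Bigl\|\sum_kv_k\hat x_k\Bigr\|^4\le3\Bigl(\sum_k\|v_k\|^2\Bigr)^2+\sum_k\|v_k\|^4\,\E\hat x_k^4 .
\]
With \eqref{trunc} and \eqref{qb}, this yields $\E\|l\|^4\le Cm^{-2}$ and $\E l_j^4\le Cn^{-2}(m^{-2}+\bar w)$. One more application gives
\[
\E\xi^4\le C\E\|l\|^4+Cn^2\sum_jw_j\E l_j^4\le C(m^{-2}+\bar w).
\]

Since $\tr(Q\Sigma)=1$, we have $\tilde x^TQ\tilde x=1+\xi+\Delta$, where
\[
\Delta=\sum_jq_{jj}(\hat x_j^2-\sigma_j^2)+2\mu^TQ\hat x+\mu^TQ\mu .
\]
By \eqref{trunc} and \eqref{qb}, $|\E\Delta|+\E\Delta^2\le C\bar w$. Likewise, with $\Delta'=n^{-1}\sum_j(\tilde x_j^2-\sigma_j^2)$,
\begin{equation}\label{Texp}
\E|T(\tilde x)-t-\Delta'|\le\bar w,\qquad |\E\Delta'|+\E\Delta'^2\le C\bar w .
\end{equation}
Taylor's formula gives
\[
f(1+\xi+\Delta)=\xi+\Delta-\xi^2/2+O(|\xi|^3+|\xi\Delta|+\Delta^2).
\]
The variable $\Delta-\Delta'-\xi^2/2$ has mean $-\nu+O(\bar w)$; let $\xi'$ be its centred version. It satisfies the stated bound. By Cauchy--Schwarz,
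\[
\E\bigl|f(\tilde x^TQ\tilde x)-T(\tilde x)+t+\nu-\xi-\xi'\bigr|\le C\bigl(\bar w+\sqrt{\bar w/m}+m^{-3/2}\bigr).
\]
This bounds $\mathcal R$ on the event $\{x=\tilde x\}$, up to a negligible error. The complementary event has probability at most $\bar w$. On it, \eqref{crude} gives $|\mathcal R|\le|\Lambda-\E\Lambda|+C+|\xi|+|\xi'|$, and Cauchy--Schwarz completes the proof.
\end{proof}

\begin{proof}[Proof of (ii)]
Apply Lemma~\ref{expa} to $\mathbf a_m$ and $Q_m$, conditionally on $\F_m$. When $P_m$ is not flat, set $\xi_m=\xi'_m=0$. By Lemmas~\ref{var} and \ref{diag}, $\E\Var(\Lambda_m|\F_m)\le C(1/m+e_n)$. Summing over $m_0<m\le m_1$ and using \eqref{en}, we obtain
\[
\sum_m\E|\mathcal R_m|+\E\Bigl(\sum_m\xi_m'\Bigr)^2\le C(1+m_1e_n)\le C\tau_n^{1/2}.
\]

It remains to compare $\nu_m$ with $1/m$. Let $\Gamma=P_m\Sigma_mP_m$. The matrix $\Gamma^{1/2}Q_m\Gamma^{1/2}$ acts on the range of $P_m$, has trace one, and has squared Hilbert--Schmidt norm $\nu_m$. Since $\Gamma^{1/2}K_m\Gamma^{1/2}=\Gamma+\Gamma^{1/2}(K_m-P_m)\Gamma^{1/2}$,
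\[
0\le\nu_m-\frac1m=\min_s\|\Gamma^{1/2}Q_m\Gamma^{1/2}-sP_m\|_{\HS}^2
\le\frac C{m^2}\bigl(\|[\Sigma_m]_{P_m}\|_{\HS}^2+\|K_m-P_m\|_{\HS}^2\bigr).
\]
Lemmas~\ref{mixed} and \ref{iso} then give
\begin{equation}\label{nu}
\sum_{m_0<m\le m_1}\E\Bigl|\nu_m-\frac1m\Bigr|\le C\sum_{m\le n}\frac1{\sqrt{mn}}\le C,
\end{equation}
which proves (ii).
\end{proof}

\begin{proof}[Proof of (iii)]
Here $e_n\le2n^{-1}\log^8n$, so $m_2e_n\to0$. With probability $1-o(1)$, no entry of the rows $1,\dots,m_2$ is affected by the truncation. By \eqref{Texp} and independence,
\begin{equation}\label{Tsmall}
\sum_{m\le k}(T(\mathbf a_m)-t_m)=\oP(1)\qquad\text{for }k=m_0\text{ and }k=m_2 .
\end{equation}
So we may take $T_n'=\sum_{m>m_2}T(\mathbf a_m)+\sum_{m\le m_2}t_m$.

We use the Heyde--Brown inequality in the form given by Haeusler \cite{Ha}. For a finite sequence of martingale differences $X_k$, whose conditional variances have sum $\mathcal V$, it states that
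\[
d_K\Bigl(\sum_kX_k,Z\Bigr)\le C\Bigl(\sum_k\E X_k^4+\E(\mathcal V-1)^2\Bigr)^{1/5}.
\]
Take the differences $\xi_m/\sqrt{2\log n}$, for $m$ decreasing from $m_2$ to $m_0+1$. By Lemma~\ref{expa}, their fourth moments have sum $O(\log^{-2}n)$, and $\mathcal V\le C$. By Lemma~\ref{expa} and \eqref{nu}, $\E|\mathcal V-1|=O(\log\log n/\log n)$. Apply the inequality conditionally on $\F_{m_2}$, take expectations, and use Jensen's inequality.
\end{proof}

\section{Replacement of the remaining rows: proof of (iv)}\label{sec6}

If $\tau_n\ge\log^4n$, then Lemma~\ref{quad}(b) gives $\sum_{m\le m_0}\E|\Lambda_m|\le C\log^3n$, which suffices. Suppose that $\tau_n<\log^4n$. By \eqref{Tsmall}, it is enough to show that
\begin{equation}\label{last}
\log(\D_0/\D_{m_0})=O_{\Pp}(\log m_0).
\end{equation}
We use the row-by-row Gaussian replacement of \cite{Gi,NV,BPZ}.

Write $P=P_{m_0}$ and $\lambda_i^2=\tr(P\Sigma_i)/m_0\in[1-\delta,1]$. By Lemmas~\ref{diag} and \ref{iso}, with probability $1-o(1)$ the projection $P$ is flat and
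\begin{equation}\label{scal}
\|P\Sigma_iP-\lambda_i^2P\|\le n^{-1/5}\qquad(i\le m_0).
\end{equation}
Condition on $\F_{m_0}$ in this event, and compute determinants in the range of $P$. By \eqref{scal} and monotonicity,
\[
\frac{\D_0}{\D_{m_0}}
=\frac{\det(P\mathbf a_1,\dots,P\mathbf a_{m_0})^2}{\E\det(Pz_1,\dots,Pz_{m_0})^2}
=(1+o(1))\frac{\det(P\mathbf a_1/\lambda_1,\dots,P\mathbf a_{m_0}/\lambda_{m_0})^2}{m_0!}.
\]

Let $u$ be a unit vector in the range of $P$, so that $u_j^2\le p_{jj}\le2m_0/n$, and let $i\le m_0$. Outside an event of probability at most $e_n$,
\[
u^T\mathbf a_i=\sum_ju_j\hat a_{ij}+\sum_ju_j\mu_{ij}.
\]
The second sum has modulus at most $\sqrt{e_n}$. The first has variance $\lambda_i^2+O(n^{-1/5})$, and
\[
\sum_j|u_j|^3\E|\hat a_{ij}|^3\le\Bigl(\sum_ju_j^4\E\hat a_{ij}^4\Bigr)^{1/2}\le8m_0\sqrt{e_n}.
\]
The Berry--Esseen theorem therefore gives $d_K(u^T\mathbf a_i/\lambda_i,Z)\le Cn^{-1/5}$.

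Given its other rows, a determinant is a multiple of $u^T\mathbf a_i$ for such a vector $u$. So we can replace the vectors $P\mathbf a_i/\lambda_i$, one at a time, by standard Gaussian vectors. The total cost in Kolmogorov distance is $O(m_0n^{-1/5})$. After the replacement, the logarithm of the last fraction above has the law of $\sum_{m\le m_0}\log(\chi_m^2/m)$, with independent terms. This sum has mean and variance $O(\log m_0)$, which proves \eqref{last}. \qed

\section{The centring constant: proof of (v)}\label{sec7}

For a row $x$, let $h_j(s)=\E[\log(1+sy_j)-sy_j]$.

\begin{lem}\label{mean}
If $P$ is deterministic and flat, of rank $m\ge m_0$, and $Q=P/m$, then
\[
\E\Lambda=-1+\sum_j\bigl(h_j(Y_j)-h_j(1)\bigr)+O(\bar r^2+1/m).
\]
\end{lem}

\begin{proof}
Taylor's formula gives $\E\log S=\E f(U)+\E f'(U)V+O(1/m)$. Write $u_j=q_{jj}x_j^2=Y_jy_j$. For $j\ne k$, the centring of $x_j$ and $x_k$ allows us to replace $f'(U)$ in $\E f'(U)x_jx_k$ by
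\[
f'(U)-f'(U-u_j)-f'(U-u_k)+f'(U-u_j-u_k).
\]
This expression is $O((y_j\wedge1)(y_k\wedge1))$. As $\E|x_j|(y_j\wedge1)\le\sqrt{w_j}$,
\[
|\E f'(U)V|\le C\sum_{j\ne k}|q_{jk}|\sqrt{w_jw_k}\le C\bar w/\sqrt m\le C(\bar r^2+1/m).
\]

To evaluate $\E f(U)$, replace the $u_j$ by their means one at a time. Put
\[
\Theta_j=\sum_{k<j}u_k+\sum_{k>j}q_{kk},\qquad H_j(s)=\E[f(s+u_j)-f(s)-f'(s)u_j].
\]
Since $f(1)=0$ and $q_{jj}\le2/n$,
\[
\E f(U)=\sum_j\E[f(\Theta_j+u_j)-f(\Theta_j+q_{jj})]=\sum_j\E H_j(\Theta_j)+O(1/n).
\]
The derivatives of $f$ are bounded, so $|H_j'|+|H_j''|\le Cr_j$. Hence
\[
|H_j(s)-H_j(1)-H_j'(1)(s-1)|\le Cr_j\phi(s-1).
\]
Moreover $\E\Theta_j=1-q_{jj}$, and Lemma~\ref{quad}(c) gives $\E\phi(\Theta_j-1)\le C\bar r$. It follows that $\E H_j(\Theta_j)=H_j(1)+O(r_j\bar r)$. Finally, $H_j(1)=h_j(Y_j)$ and $\E T(x)=1+\sum_jh_j(1)$.
\end{proof}

We have $|h_j'|\le2r_j$ on $[0,2]$ and $|h_j''|\le2r_j$ on $[1/2,2]$. Therefore
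\[
|h_j(s)-h_j(1)-h_j'(1)(s-1)|\le Cr_j(s+s^{-1}-2)\qquad(0<s\le2).
\]
Let $\theta_j(m)$ be the quantity of Lemma~\ref{diag} for $P_m$, and put
\[
\mathcal E_i=\delta\bar r_i+\sum_jr_{ij}\,\theta_j(i\vee m_1).
\]
For $m>m_1$, Lemma~\ref{mean} yields
\begin{equation}\label{m1}
\E\bigl[\log(\mathbf a_m^TP_m\mathbf a_m/m)-T(\mathbf a_m)\bigr]=-1+O(\mathcal E_m+1/m).
\end{equation}

If $z_1,\dots,z_{m_1}$ had covariance $I$, then $\D_{m_1}$ would equal $m_1!\prod_{m>m_1}\mathbf a_m^TP_m\mathbf a_m$. Change the covariances from $I$ to $\Sigma_i$ one at a time. By Lemma~\ref{mixed}, the $i$th change multiplies this quantity by $\tr(K\Sigma_i)/m_1$, for a matrix $K$ of trace $m_1$ with $K/m_1$ close to $P_{m_1}$. With $Y_j$ referring to $P_{m_1}$, we have
\[
\log\frac{\tr(K\Sigma_i)}{m_1}=-(1+O(\delta))\frac1n\sum_jY_j(1-\sigma_{ij}^2).
\]
By \eqref{trunc}, its expectation is $t_i-1+O(\mathcal E_i)$. Adding these terms to \eqref{m1}, we obtain
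\[
\E F=\log n!-n+\sum_{i\le m_1}t_i+O\Bigl(\sum_i\mathcal E_i+\log\frac n{m_1}\Bigr).
\]
Since $\log(n/m_1)=O(\log\tau_n)$, it follows that
\[
c_n=\log(n-1)!-n+O\Bigl(\sum_i\mathcal E_i+\log\tau_n\Bigr).
\]
The first bound in Lemma~\ref{diag}(b) gives $\sum_i\mathcal E_i=o(R_n)$. The second, with $r_{ij}\le\delta/n$, gives
\[
\sum_i\mathcal E_i\le C\delta\sum_i\Bigl(\delta+\frac1{i\vee m_1}\Bigr)\le C\frac{(R_n^*)^2}{n}+C\log\tau_n .
\]
This proves (v), and with it Theorem~\ref{main}. \qed

\section{Proofs of the corollaries}\label{sec8}

\begin{proof}[Proof of Corollary~\ref{cor1}]
For $y\ge0$,
\[
(1-\log2)(y^2\wedge y)\le y-\log(1+y)\le y^2\wedge y .
\]
Thus $(1-\log2)R_n\le n-\E T_n\le R_n$. Also $\Var T_n\le R_n$ and $\gamma_n=o(R_n)$.

If $R_n=o(\sqrt{\log n})$, then $T_n-n+\gamma_n=\oP(\sqrt{\log n})$, and \eqref{loglaw} follows from Theorem~\ref{main}. If $R_n\ge c\sqrt{\log n}$ along a subsequence, then along it $T_n-n+\gamma_n\le-(c/4)\sqrt{\log n}$ with probability tending to one. The probability $\Pp\{L_n\le\log(n-1)!\}$ then has lower limit greater than $1/2$, so \eqref{loglaw} fails.

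In the i.i.d. case, put $H(t)=\E a^4\one_{\{|a|\le t\}}$. The equivalence follows from
\[
H(\sqrt n)\le R_n\le H(\sqrt n)+\sum_{k\ge0}4^{-k}H(2^{k+1}\sqrt n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
By Theorem~\ref{main}, we may replace $L_n$ by $\log(n-1)!-n+\gamma_n+G_n$. Note that $\E\ell_{ij}\le1/n$, so $\sum_{i,j}(\E\ell_{ij})^2\le1$.

(a) Each side of the equivalence forces $s_n\ge c\sqrt{\log n}$; for the left side, use Proposition~\ref{red}(a). Write $\sqrt{2\log n}\,Z$ as a sum of $n^2$ i.i.d. normal variables. Then $G_n/s_n$ is a row sum of an infinitesimal array, and the claim is the classical normal convergence criterion \cite[Chapter IV]{Pe}.

(b) Third moments are bounded, so we may take $\gamma_n=0$. Fix $\epsilon>0$. For large $n$ and all $u\ge\epsilon\sqrt{\log n}$,
\[
\sum_{i,j}\Pp\{\ell_{ij}>u\}\le(e^u-1)^{-2}\exp\bigl(o(\sqrt{\log n+u})\bigr)\le e^{-u}.
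\]
This implies Lindeberg's condition.

(c) Let $\beta=c/7$ and $v_k=\sqrt{n_k}\exp(\beta\sqrt{\log n_k})$, $k\ge1$. Choose the integers $n_k$ to increase so fast that
\[
\sum_kv_k^2n_k^{-2}<\frac12,\qquad \sum_{l<k}v_l^4=o(\log n_k),\qquad n_k^2\sum_{l>k}n_l^{-2}\to0 .
\]
Let $a$ be symmetric, with $|a|=v_k$ with probability $n_k^{-2}$. Otherwise let $|a|$ equal the constant which makes the variance one. Since $n_k^{-2}\le v_k^{-4}\exp(6\beta\sqrt{\log v_k})$, the tail bound holds.

Take $n=n_k$. Entries of modulus greater than $v_k$ are absent with probability $1-o(1)$. Those of modulus less than $v_k$ contribute a sum of variance $o(\log n)$ to $T_n$. The number of entries of modulus $v_k$ converges to a Poisson variable $N$ of mean one, and each contributes $2\beta\sqrt{\log n}+o(1)$. So, after centring, $L_n/\sqrt{2\log n}$ converges along $n_k$ to $Z+\sqrt2\beta N$, with $N$ independent of $Z$. This limit is not normal, and the convergence of types theorem proves (c).

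(d) For $k=2,4$, Potter's bounds and dominated convergence give
\[
\E\ell_{11}^k=\int_0^\infty\frac{k\log^{k-1}(1+y)}{1+y}\Pp\{a^2>ny\}\,dy
\sim\Pp\{a^2>n\}\int_0^\infty\frac{k\log^{k-1}(1+y)}{(1+y)y^{\alpha/2}}\,dy .
\]
Hence $\Var T_n\sim C_\alpha n^2\Pp\{a^2>n\}=n^{2-\alpha/2+o(1)}$, which dominates $\log n$, and Lyapunov's condition holds. Finally, $R_n^*=n^{2-\alpha/2+o(1)}$ for $\alpha>2$. So $|\gamma_n|\le n^{3-\alpha+o(1)}$, and $3-\alpha<1-\alpha/4$ when $\alpha>8/3$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{quad}}\label{appA}

(a) We follow the truncation argument used for distances to subspaces in \cite{TV}. By \eqref{UI}, there is a constant $k$ such that, for all $j$,
\[
\Pp\{|x_j|>k\}\le\epsilon/8,\qquad \Var\bigl(x_j\,\big|\,|x_j|\le k\bigr)\ge1-\epsilon/4 .
\]
Let $J=\{j:|x_j|\le k\}$. Since $0\le B_{jj}\le1$, Chernoff's bound gives $\sum_{j\in J}B_{jj}\ge(1-\epsilon/4)\tr B$ outside an event of probability at most $e^{-c\tr B}$.

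Condition on such a set $J$ and on $(x_j)_{j\notin J}$. Then $\psi=\|B^{1/2}x\|$ is a convex $1$-Lipschitz function of independent variables with values in $[-k,k]$, and $\E\psi^2\ge(1-\epsilon/2)\tr B$. If $M$ is a median of $\psi$, Talagrand's inequality \cite{Ta} states that
\[
\Pp\{|\psi-M|\ge s\}\le4e^{-s^2/(16k^2)}.
\]
Integration gives $M\ge(\E\psi^2)^{1/2}-8k$, and the lower tail bound follows. For $S=x^TBx/\tr B$ we have $\E|S-1|=2\E(1-S)_+$, which gives the second claim.

(b) Given the variables $a'_{ij}$, the variable $mS/\zeta^2$ is noncentral $\chi^2_m$, so it stochastically dominates a central $\chi_m^2$. Together with $\E S=1$, this gives $\E|\log S|\le C\log n$. For $m\ge m_0$ it also gives $\E S^{-2}\le C\zeta^{-4}$. By Cauchy--Schwarz and (a),
\[
\E S^{-1}\one_{\{S\le2/3\}}\le C\zeta^{-2}e^{-cm},
\]
which is negligible. Finally, $\log^2S\le S+S^{-1}$.

(c) Split $y_j=y_j\one_{\{y_j\le1\}}+y_j\one_{\{y_j>1\}}$. The centred sum of the first parts has second moment at most $4\bar r$. The centred sum of the second parts has first absolute moment at most $4\bar r$. Now use $\phi(s+s')\le4\phi(s)+4\phi(s')$. \qed

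\section{Proof of Proposition~\ref{red}}\label{appB}

(a) If $W_n\le\log n$, the density bound for $\sqrt{2\log n}\,Z$ suffices. Otherwise we use Esseen's concentration inequality \cite[Chapter III]{Pe}. For independent variables $X_k$ with independent copies $X_k'$, it states that
\[
\sup_x\Pp\Bigl\{x\le\sum_kX_k\le x+1\Bigr\}\le C\Bigl(\sum_k\E\bigl[(X_k-X_k')^2\wedge1\bigr]\Bigr)^{-1/2}.
\]
For $X_k=\ell_{ij}$, the corresponding summand is at least
\[
2\Var(\ell_{ij}\wedge1)\ge2(\log2)^2w_{ij}-2n^{-2}.
\]
So an interval of length one has probability at most $C/\sqrt{W_n}$ under the law of $T_n$, and hence under that of $G_n$. This proves the bound. The second assertion follows from it, since $\tau_n\to\infty$.

(b) Livshyts, Tikhomirov and Vershynin \cite[Theorem 1.1]{LTV} proved the following. Suppose that an $n\times n$ matrix $M$ has independent entries, that $\E\|M\|_{\HS}^2\le kn^2$, and that $\sup_u\Pp\{|M_{ij}-u|<1\}\le b<1$ for all $i,j$. Then its least singular value satisfies
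\[
\Pp\{s_{\min}(M)\le s/\sqrt n\}\le Cs+2e^{-cn}\qquad(s\ge0),
\]
with constants depending only on $k$ and $b$.

This applies to $M=2A_n$. Indeed, suppose that $\Pp\{|a_{ij}-u|<1/2\}$ could be arbitrarily close to one. Then $|u|\le2$ by Chebyshev's inequality, and uniform integrability would give $\E(a_{ij}-u)^2<1$, contradicting $\Var a_{ij}=1$. Thus $s_{\min}(A_n)\ge1/n$ with probability $1-o(1)$.

Let $A_n^\sharp$ have entries $(1-\zeta^2)^{1/2}a_{ij}+\zeta g_{ij}$. These satisfy \eqref{UI}, with a different function $\omega$. With probability $1-o(1)$ we have $\|A_n^\sharp-A_n\|_{\HS}\le n^{-8}$. By Weyl's inequality, passing from $A_n$ to $A_n^\sharp$ then changes $L_n$ by $O(n^{-6})$. It changes $T_n$ by $O(n^{-7})$, because $a\mapsto\log(1+a^2/n)$ is $n^{-1/2}$-Lipschitz. Since $\E|(a_{ij}^\sharp)^2-a_{ij}^2|\le C\zeta$, the numbers $W_n$, $R_n$ and $R_n^*$, which are bounded below, change by $o(1)$. By (a), Theorem~\ref{main} for $A_n^\sharp$ implies the theorem for $A_n$. \qed

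\end{document}
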